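# A short proof of spectral convergence of EDMD for analytic interval maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akindji, Slipantschuk, Bandtlow and Just proved that, for sufficiently expanding analytic full branch maps of an interval, extended dynamic mode decomposition (EDMD) approximates the eigenvalues of the Koopman operator exponentially fast. We give a short elementary proof of their theorem, including its operator norm estimate. The EDMD equations say that a certain function has Riemann sum zero, and comparing that sum with the integral bounds the error directly. The argument also gives a sharper estimate and works under a weaker expansion hypothesis.

## 1. Setting and results

Let $I=[-1,1]$ and $D_s=\{z\in\mathbb C:|z|<s\}$. Let $T:I\to I$ be an *analytic full branch map*. This means that $I$ is a union of closed intervals $I_1,\dots,I_d$ with disjoint interiors, that $T$ maps each interior diffeomorphically onto $(-1,1)$, and that the inverse branches extend to holomorphic maps
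$$\varphi_\ell:D_R\to D_r,\qquad 1<r<R .$$
The transfer operator is $\mathcal Lf=\sum_\ell\sigma_\ell\,\varphi_\ell'\cdot(f\circ\varphi_\ell)$, where $\sigma_\ell=\operatorname{sgn}\varphi_\ell'(0)$. By change of variables,
$$\int_I f\cdot(g\circ T)\,dx=\int_I(\mathcal Lf)\,g\,dx. \tag{1}$$

For $r<\rho<R$, let $\mathcal H=H^2(D_\rho)$ be the Hilbert space of power series $f=\sum f_nz^n$ with
$$\|f\|^2=\sum_{n\ge0}|f_n|^2\rho^{2n}<\infty .$$
The Koopman operator $\mathcal K:\mathcal H'\to\mathcal H'$ is the Banach adjoint of $\mathcal L:\mathcal H\to\mathcal H$. By (1), it extends $g\mapsto g\circ T$. Let $\mathcal P_N$ be the space of polynomials of degree less than $N$. Taylor truncation $\Pi_N$ is the orthogonal projection of $\mathcal H$ onto $\mathcal P_N$.

Take $M\ge N\ge1$ and nodes $x_m=-1+\delta+2m/M$ for $0\le m<M$, where $0\le\delta\le2/M$. The *EDMD matrix* is $A=H^{-1}G$, where
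$$H_{kn}=\frac1M\sum_m x_m^k\,x_m^n,\qquad G_{kn}=\frac1M\sum_m T(x_m)^k\,x_m^n\qquad(0\le k,n<N).$$
The Gram matrix $H$ is invertible because no nonzero element of $\mathcal P_N$ vanishes at all nodes. We let $A$ act on $\mathcal P_N$ through coefficient vectors. Then $HA=G$ reads
$$\sum_m(Ap)(x_m)\,g(x_m)=\sum_m p(x_m)\,g(T(x_m))\qquad(p,g\in\mathcal P_N). \tag{2}$$

### The known theorem

**Theorem 1** (Akindji, Slipantschuk, Bandtlow and Just [1]). *Let $\gamma=(1+\sqrt2)^2$, assume $r/R<1/\gamma$, and put $\rho=\sqrt{rR/\gamma}$.*

*(a) The operators $\mathcal L$ and $\mathcal K$ are compact, and for $M\ge N^2\gamma^N$,*
$$\|A\Pi_N-\mathcal L\|\le C\left(\frac{(\gamma rR)^{N/2}N^2}{M}+\Big(\frac{\gamma r}{R}\Big)^{N/2}\right).$$

*(b) Let $\lambda_1,\lambda_2,\dots$ list the eigenvalues of $\mathcal K$. For $M\ge N^2R^N$, the eigenvalues of $A$ can be numbered $\mu_1,\dots,\mu_N$ so that, for each $k$,*
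$$|\mu_k-\lambda_k|\le C_kb_k^N\qquad(N\ge k). \tag{3}$$

*The constants $C,C_k>0$ and $b_k\in(0,1)$ do not depend on $N$, $M$ or $\delta$.*

In the list $(\lambda_k)$, nonzero eigenvalues are repeated according to algebraic multiplicity. We allow zeros to be inserted anywhere, so (b) holds under any convention for the eigenvalue $0$.

Part (b) is the theorem in the introduction of [1], restated there as Corollary 2.17. Part (a) is Theorem 2.14 of [1], with the unspecified constant in its threshold for $M$ equal to $1$. Indeed, in the orthonormal basis $(z/\rho)^n$, the matrices of $A\Pi_N$ and $\mathcal L$ are those written $V_N(H_N^{(M)})^\dagger G_N^{(M)}V_N^{-1}$ and $L$ in [1]. Numbering and comparisons refer throughout to the arXiv version of April 2024.

The proof in [1] is the only one I know. It first treats EDMD with infinitely many nodes and then perturbs to finitely many, in thirteen preparatory lemmas and propositions. It uses Hilbert's inequality, Schur's test and a Neumann series. Its key input, a bound for inverses of Hankel moment matrices, is quoted from Wilf [11]. For related results on circle maps, see Slipantschuk, Bandtlow and Just [2, 6] and Wormell [12].

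### What is new

The main contribution is a simpler proof of Theorem 1. It needs none of those four tools and no infinite-node approximation, and it never estimates $H$, $G$ or $H^{-1}$. Part (a) uses only Cauchy's estimate, the error bound for a Riemann sum, and basic identities for Legendre polynomials. Part (b) then follows, as in [1], from textbook perturbation theory, and we include the details.

The proof gives the following stronger estimate, which needs no condition on $r/R$.

**Theorem 2.** *Let $1<r<\rho<R$ and $\beta=\rho+\sqrt{\rho^2+1}$. Then $\mathcal L$ is compact on $\mathcal H$, and for $M\ge5N^2$,*
$$\|A\Pi_N-\mathcal L\|\le C\left(\Big(\frac r\rho\Big)^N+N^2\beta^N\Big(\frac1{R^N}+\frac NM\Big)\right).$$

Section 4, which is not needed for Theorem 1, shows that the eigenvalues still converge exponentially when $R>\gamma r$ is weakened to $R^2>r^2+1$.

The ingredients are classical. Lemma 3 consists of crude forms of the Bernstein and Markov inequalities. Lemma 4 follows the idea of Strang's first lemma on Galerkin methods with quadrature [7]. Estimating a polynomial on $I$ from order $N^2$ equidistant samples and then extrapolating is the approach of Demanet and Townsend [4] to least squares approximation.

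## 2. The operator estimate

In this section $C$ denotes constants depending only on $d,r,\rho,R$. For a function $g$ on $I$, let $\operatorname{Var}g$ be its total variation, and put
$$\|g\|_2^2=\frac12\int_I|g|^2\,dx,\qquad \|g\|_{BV}=\sup_I|g|+\operatorname{Var}g .$$
The norm $\|\cdot\|_{BV}$ is submultiplicative. Norms without a subscript refer to $\mathcal H$.

**Lemma 3.** *Every $u\in\mathcal P_N$ satisfies $\|u\|\le N\beta^N\|u\|_2$ and $\|u'\|_2\le N^2\|u\|_2$.*

*Proof.* The Legendre polynomials $P_n$ are orthogonal on $I$. They satisfy $P_0=1$, $P_1=z$ and (see [8])
$$\|P_n\|_2^2=\frac1{2n+1},\qquad P_{n+1}=\frac{2n+1}{n+1}zP_n-\frac n{n+1}P_{n-1},\qquad (P_nP_n')(\pm1)=\pm\frac{n(n+1)}2 .$$
Write $u=\sum_{n<N}c_nP_n$. Since $\sum_{n<N}(2n+1)=N^2$, Cauchy–Schwarz gives $\sum|c_n|\le N\|u\|_2$. It therefore suffices to show that $\|P_n\|\le\beta^n$ and $\|P_n'\|_2\le N$ for $n<N$.

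The first bound follows by induction from $\|P_{n+1}\|\le2\rho\|P_n\|+\|P_{n-1}\|$ and $\beta^2=2\rho\beta+1$. For the second, integrate by parts. As $P_n$ is orthogonal to $P_n''$, we get $\|P_n'\|_2^2=n(n+1)/2\le N^2$. ∎

The next lemma is the main step. It says that a polynomial close to $\mathcal Lp$ on $I$ is also close to $Ap$.

**Lemma 4.** *If $M\ge5N^2$ and $p,q\in\mathcal P_N$, then*
$$\|Ap-q\|_2\le5\|\mathcal Lp-q\|_2+C\,\frac{N^2}M\big(\|p\|+\|q\|\big).$$

*Proof.* Put $u=Ap-q$ and define, on $I$,
$$h=p\cdot(\bar u\circ T)-(Ap)\,\bar u=p\cdot(\bar u\circ T)-q\bar u-|u|^2 .$$
By (2) with $g=\bar u$, we have $\sum_mh(x_m)=0$. Divide $I$ into $M$ equal closed intervals $J_m\ni x_m$. Then
$$\Big|\frac12\int_Ih\,dx\Big|\le\frac12\sum_m\int_{J_m}|h(x)-h(x_m)|\,dx\le\frac{\operatorname{Var}h}M .$$
By (1), $\frac12\int_Ih\,dx=\frac12\int_I(\mathcal Lp-q)\bar u\,dx-\|u\|_2^2$. Hence
$$\|u\|_2^2\le\|\mathcal Lp-q\|_2\,\|u\|_2+\frac{\operatorname{Var}h}M . \tag{4}$$

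It remains to bound $\operatorname{Var}h$.

- By Lemma 3, $\operatorname{Var}(|u|^2)\le2\int_I|uu'|\,dx\le4N^2\|u\|_2^2$.
- Likewise $\operatorname{Var}u=\int_I|u'|\,dx\le2N^2\|u\|_2$. Since $\sup_I|u|\le\|u\|_2+\operatorname{Var}u$, this gives $\|u\|_{BV}\le5N^2\|u\|_2$.
- The map $T$ is monotone inside each $I_\ell$. So the interior and the two endpoints of $I_\ell$ each contribute at most $\operatorname{Var}u$ to the variation of $u\circ T$ on $I_\ell$. Thus $\|u\circ T\|_{BV}\le3d\,\|u\|_{BV}$.
- For $f\in\mathcal H$ we have $|f_n|\le\rho^{-n}\|f\|$ and $\|x^n\|_{BV}\le3$, so $\|f\|_{BV}\le C\|f\|$.

Together these give
$$\operatorname{Var}h\le CN^2\big(\|p\|+\|q\|\big)\|u\|_2+4N^2\|u\|_2^2 .$$
Insert this in (4). Since $4N^2/M\le4/5$, the last term can be absorbed into the left side. Dividing by $\|u\|_2/5$ gives the claim, which is trivial if $u=0$. ∎

**Proof of Theorem 2.** Let $f\in\mathcal H$, and let $F$ be its primitive with $F(0)=0$. Then $\mathcal Lf$ is the derivative of $\sum_\ell\sigma_\ell F\circ\varphi_\ell$, which is bounded on $D_R$ by $dr\sup_{D_r}|f|$. Cauchy's estimate gives
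$$|(\mathcal Lf)_k|\le d\,(k+1)R^{-k}\sup_{D_r}|f| . \tag{5}$$
In particular $\|\mathcal Lf\|\le C\sup_{D_r}|f|$. Also $\sup_{D_r}|f-\Pi_jf|\le\sum_{n\ge j}(r/\rho)^n\|f\|$, so
$$\|\mathcal L-\mathcal L\Pi_j\|\le C(r/\rho)^j\qquad(j\ge0). \tag{6}$$
The case $j=0$ shows that $\mathcal L$ is bounded. It is compact because it is a norm limit of finite rank operators.

Now let $\|f\|\le1$, and put $p=\Pi_Nf$ and $q=\Pi_N\mathcal Lp$. Then $\|p\|+\|q\|\le C$. Applying (5) to $p$ and summing over $k\ge N$ gives
$$\|\mathcal Lp-q\|_2\le CNR^{-N},\qquad\|\mathcal Lp-q\|\le CN(\rho/R)^N .$$
By Lemma 3, Lemma 4 and (6),
$$\begin{aligned}
\|A\Pi_Nf-\mathcal Lf\|&\le N\beta^N\|Ap-q\|_2+\|q-\mathcal Lp\|+\|\mathcal Lp-\mathcal Lf\|\\
&\le CN\beta^N\Big(\frac N{R^N}+\frac{N^2}M\Big)+CN\Big(\frac\rho R\Big)^N+C\Big(\frac r\rho\Big)^N .
\end{aligned} \tag{7}$$
Since $\rho<\beta$, this is the assertion. ∎

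**Proof of Theorem 1(a).** For $\rho=\sqrt{rR/\gamma}$ we have $r<\rho<R$ and
$$\gamma\rho=\sqrt{\gamma rR},\qquad \frac{\gamma\rho}R=\frac r\rho=\sqrt{\frac{\gamma r}R}.$$
As $\gamma>5$, Theorem 2 applies whenever $M\ge N^2\gamma^N$. As $\beta<(1+\sqrt2)\rho<\gamma\rho$, we have $N^2\beta^N\le C(\gamma\rho)^N$, and the estimate follows. Finally, $\mathcal K$ is compact because it is the adjoint of a compact operator. ∎

## 3. The eigenvalues

We use three textbook facts about a nonzero eigenvalue $\lambda$ of the compact operator $\mathcal L$ [5, §§III.6 and IV.3]. Let $\nu$ be its algebraic multiplicity. Let $\Delta$ be a closed disc centred at $\lambda$ that contains neither $0$ nor any other point of the spectrum.

1. The adjoint $\mathcal K$ has the same nonzero eigenvalues as $\mathcal L$, with the same multiplicities.
2. On $\Delta\setminus\{\lambda\}$ we have $\|(z-\mathcal L)^{-1}\|\le C|z-\lambda|^{-\nu}$.
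3. Every operator sufficiently close to $\mathcal L$ in norm has exactly $\nu$ eigenvalues in $\Delta$, counted with algebraic multiplicity.

**Lemma 5.** *Fix $C_0>0$ and $\theta\in[r/\rho,1)$, and suppose $\|A\Pi_N-\mathcal L\|\le C_0\theta^N$. For $k=1,\dots,N$ in turn, let $\mu_k$ be closest to $\lambda_k$ among the eigenvalues of $A$ not yet chosen, counted with algebraic multiplicity. Then (3) holds, with constants independent of $N$, $M$ and $\delta$.*

*Proof.* We use induction on $k$, allowing constants to depend on $k$, $\mathcal L$, $C_0$ and $\theta$. Since $\|A\|$ is uniformly bounded, it suffices to treat large $N$.

Suppose $\lambda_k=\lambda\ne0$, and take $\nu$ and $\Delta$ as above. For large $N$, the operator $A\Pi_N=A\oplus0$, and hence $A$, has exactly $\nu$ eigenvalues in $\Delta$. If $\mu\neq\lambda$ is one of them, with unit eigenvector $v$, then
$$1=\|(\mu-\mathcal L)^{-1}(A\Pi_N-\mathcal L)v\|\le C|\mu-\lambda|^{-\nu}\theta^N .$$
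So all $\nu$ of them lie within $C\theta^{N/\nu}$ of $\lambda$. By induction, the earlier $\mu_j$ with $\lambda_j\ne\lambda$ lie outside $\Delta$ for large $N$. At most $\nu-1$ earlier indices have $\lambda_j=\lambda$. Hence an eigenvalue in $\Delta$ is still available at step $k$, and $|\mu_k-\lambda_k|\le C\theta^{N/\nu}$.

Suppose $\lambda_k=0$. For $0\le j<N$, (6) shows that $A\Pi_N$ is within $C\theta^j$ of $\mathcal L\Pi_j$, which has rank at most $j$. So the singular values $s_1\ge s_2\ge\cdots$ of $A\Pi_N$ satisfy $s_{j+1}\le C\theta^j$. By Weyl's inequality [10], the $j$-th largest modulus of an eigenvalue of $A$ is at most $(s_1\cdots s_j)^{1/j}\le C\theta^{(j-1)/2}$. One of the $k$ eigenvalues of smallest modulus is still available at step $k$, so $|\mu_k|\le C\theta^{(N-k)/2}$. ∎

**Proof of Theorem 1(b).** Let $M\ge N^2R^N$. Since $R>\gamma$, part (a) applies and gives $\|A\Pi_N-\mathcal L\|\le2C\theta^N$, where $\theta=\sqrt{\gamma r/R}=r/\rho<1$. Apply Lemma 5. ∎

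This completes the proof of Theorem 1.

## 4. A weaker expansion hypothesis

Lemma 4 allows any comparison polynomial $q$. Choosing a Chebyshev truncation instead of a Taylor truncation gives more.

**Proposition 6.** *Suppose $R^2>r^2+1$, and let $\tau>r+\sqrt{r^2+1}$. For a suitable $\rho\in(r,R)$, the conclusion of Theorem 1(b) holds for all $M\ge5N^2\tau^N$.*

*Proof.* Choose $\rho>r$ so close to $r$ that $\beta<\tau$ and $(\beta+\beta^{-1})/2=\sqrt{\rho^2+1}<R$. Choose $\alpha>\beta$ with $(\alpha+\alpha^{-1})/2<R$. The filled ellipse with foci $\pm1$ and semimajor axis $(\alpha+\alpha^{-1})/2$ is then a compact subset of $D_R$.

Let $\|f\|\le1$ and $p=\Pi_Nf$. By (5), $|\mathcal Lp|\le C$ on this ellipse. By Bernstein's theorem [9, Theorem 8.1], the Chebyshev expansion $\mathcal Lp=\sum a_nQ_n$ on $I$, where $Q_n(\cos t)=\cos nt$, therefore has $|a_n|\le2C\alpha^{-n}$. The recurrence $Q_{n+1}=2zQ_n-Q_{n-1}$ gives $\|Q_n\|\le\beta^n$, as in Lemma 3. So the expansion also converges in $\mathcal H$, and its sum is $\mathcal Lp$ by the identity theorem.

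Thus $q=\sum_{n<N}a_nQ_n$ satisfies
$$\|q\|\le C,\qquad\|\mathcal Lp-q\|_2\le C\alpha^{-N},\qquad\|\mathcal Lp-q\|\le C(\beta/\alpha)^N .$$
Using this $q$ in the first line of (7), together with Lemma 4 and (6), we obtain
$$\|A\Pi_N-\mathcal L\|\le C\Big(N(\beta/\alpha)^N+N(\beta/\tau)^N+(r/\rho)^N\Big).$$
The right side decays exponentially, so Lemma 5 applies. ∎

This enlarges the class of maps covered. If $R>\gamma r$, the Schwarz–Pick lemma gives $|\varphi_\ell'|\le rR/(R^2-1)<1/5$ on $I$, so $T$ must have at least six branches. Proposition 6 applies, for example, to the two-branch skewed doubling maps studied numerically in [1]. For skew $a\in(-1,1)$, take $R$ large and $r=1+\frac{1+|a|}2(R-1)$.
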